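\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Eo}{\mathcal{E}_0}
\newcommand{\he}{h_{\mathrm e}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{A sharp wetting threshold for the stability of strained island arrays
in $(1+1)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a coherently strained film must wet its substrate
for an array of islands to be stable against ripening in $(1+1)$ dimensions.
Linear elasticity is treated exactly, the film profile is arbitrary, and the
substrate is at least as stiff as the film. Let $\gamma$ be the surface
tension and $w$ the amplitude of the wetting potential. We prove that for
$w\le\gamma/4$ no array is a ground state, whatever the misfit, the coverage
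and the range of the wetting interaction. The constant is optimal: for equal
moduli, every $w>\gamma/4$ and every range, stable arrays occur in a window of
misfits. In terms of Lennard-Jones binding energies, the threshold is
$\epsilon_{SA}/\epsilon_{AA}=9/8$. If wetting is described instead by a
thickness-dependent surface tension, the exact threshold is $w=\gamma/3$.
\end{abstract}

\maketitle

\section{Introduction}

The strained islands that form in heteroepitaxy are most useful as quantum
dots if they do not coarsen. It is therefore important to know whether an
array of islands can be an equilibrium state, or is only a stage on the way to
ripening. Energy functions built for islands of prescribed shape show that
equilibrium arrays can be produced by surface
stress~\cite{shchukin,daruka} or by the attraction between film and
substrate~\cite{combe,chiu}.

Thibault and Lewis (TL)~\cite{tl} examined the second mechanism in $(1+1)$
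dimensions. They fitted the energy of trapezoidal islands to a Lennard-Jones
(LJ) crystal and minimized it numerically on a grid of control parameters. No
stable array appeared with the fitted decay length of the wetting interaction,
$z_0=0.39$ monolayers (ML). Arrays did appear with $z_0=3$~ML, in agreement
with Combe et al.~\cite{combe}.

Later studies have let the shape vary, using perturbation theory or
simulation. The linear stability of the wetting layer is well
understood~\cite{golovin,tekalign,aqua}. Beyond it, long-wave equations have
given uninterrupted coarsening in some cases~\cite{levine,aqua,schifani}, while
other simulations have given stable wavy surfaces or
arrays~\cite{eisenberg,gamage}. The rigorous work closest to ours treats a
wetting interaction of zero range. It gives the minimality of thin flat films
in a fixed cell~\cite{fusco}, and scaling laws and island formation on a rigid
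substrate~\cite{goldman,bella}. We know of no earlier result that decides, for
a finite range and unrestricted shapes and periods, when an array can be the
ground state.

Our objective is such a result. We keep the surface energy of TL, but use
neither a shape ansatz nor a fitted or expanded elastic energy. The main
conclusion is that \emph{an exponential wetting interaction can stabilize an
array, for some misfit and coverage, if and only if its amplitude exceeds one
quarter of the surface tension}. This is stated for equal elastic moduli. The
``only if'' part also holds for stiffer substrates and for all log-convex
potentials, including power laws. The range $z_0$ determines the misfits at
which arrays occur, but not whether they can occur. The ``if'' part builds on
the known linear instability. The converse, which has to exclude every profile
of finite amplitude, rests on a new sharp inequality (Theorem~\ref{th:ineq}).

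\section{The Model}

\subsection{The LJ parameters}

The substrate ($S$) and the adsorbate ($A$) have binding energies
$\epsilon_{SS}$, $\epsilon_{AA}$, $\epsilon_{SA}$ and lattice mismatch
$\alpha\ne0$. Taking the interatomic distance as the unit of length, so that
$1~\mathrm{ML}=\sqrt3/2$, the values obtained by TL are
\begin{equation}
\gamma=1.265\,\epsilon_{AA},\qquad
w=2.53\,(\epsilon_{SA}-\epsilon_{AA}),\qquad
Y=\tfrac83\times34.96\,\epsilon_{AA}.
\label{eq:lj}
\end{equation}
Here $\gamma$ is the surface tension of the film, $w$ the amplitude of the
wetting potential and $Y$ the Young modulus of the film. The ratio
$w/\gamma=2(\epsilon_{SA}/\epsilon_{AA}-1)$ does not depend on the fit. We
consider the wetting case $w>0$. These values are used only in
Sec.~\ref{sec:lj}.

\subsection{The Continuous Model}

A \emph{profile} is a Lipschitz function $h(x)\ge0$ of period $d$. No bound is
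placed on the period or on the slope, so vertical walls and cracks are
included as limits. The solid occupies $\Omega_h=\{y<h(x)\}$, with $x$ taken
modulo $d$, and $\chi$ is the indicator function of $\{y>0\}$. We write
$\av{\cdot}$ for the average over $x$, $\theta=\av h$ for the coverage, and
$c=\sqrt{1+h'^2}$.

\subsubsection{The Surface Energy}

Up to terms fixed by the coverage, the energy per unit length is
\begin{equation}
F[h]=\av{\gamma c+(1-t+tc)\,W(h)}+E_{\rm el}[h]/d,\qquad t\in\{0,1\}.
\label{eq:F}
\end{equation}
The choice $t=0$ with $W(h)=we^{-h/z_0}$ is the surface energy that TL derive
for a general profile. The choice $t=1$ is the thickness-dependent surface
tension $\gamma+W(h)$ of Refs.~\onlinecite{spencer,aqua}. We treat both cases
together.

\subsubsection{Elasticity}

The elastic energy is
\begin{equation}
E_{\rm el}[h]=\inf_U\int_{\Omega_h}Q\big(e(U)-\alpha\chi I\big),
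\end{equation}
where $U$ is a periodic displacement and $e(U)$ its strain. In the film, $Q$
is the isotropic quadratic energy with Young modulus $Y$ and Poisson ratio
$\nu$. Throughout, the substrate is \emph{at least as stiff} as the film: its
quadratic form is not smaller. For the LJ system this means
$\epsilon_{SS}\ge\epsilon_{AA}$. A flat film has the displacement
$U_0=(0,(1+\nu)\alpha y_+)$ and the energy density $\Eo=Y\alpha^2/2$.

We define the \emph{effective thickness} of a profile by
\begin{equation}
\he[h]=\frac1d\min_u\int_{\Omega_h}(\chi-u)^2,
\label{eq:he}
\end{equation}
the minimum being taken over periodic, square-integrable harmonic functions
$u$ on $\Omega_h$.

\begin{lemma}\label{lem:he}
(i) $E_{\rm el}[h]\ge\Eo\,d\,\he[h]$.
(ii) $0\le\he[h]\le\av h$, and $\he$ is nondecreasing in $h$ and lower
semicontinuous under uniform convergence.
(iii) $\he[h+\tau]=\he[h]+\tau$ for every constant $\tau\ge0$.
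\end{lemma}

\begin{proof}
By Weyl's lemma, the harmonic functions are the orthogonal complement in $L^2$
of the Laplacians of test functions. Hence
\begin{equation}
d\,\he[h]=\sup_{\Psi\in C_c^\infty(\Omega_h)}
\int\big[2\chi\,\Delta\Psi-(\Delta\Psi)^2\big].
\label{eq:dual}
\end{equation}
This formula and the choice $u=0$ in \eqref{eq:he} give (ii).

For (i) we may replace the moduli of the substrate by those of the film, which
lowers the energy. The Airy stress
$(\sigma_{xx},\sigma_{yy},\sigma_{xy})=-Y\alpha(\Psi_{yy},\Psi_{xx},-\Psi_{xy})$
is divergence free and compactly supported, so $\int\sigma:e(U)=0$. For any
strain $\varepsilon$,
\[
Q(\varepsilon)\ge\sigma:\varepsilon
-\frac{(1+\nu)|\sigma|^2-\nu(\operatorname{tr}\sigma)^2}{2Y}.
\]
Integrating with $\varepsilon=e(U)-\alpha\chi I$ and using
$\int|D^2\Psi|^2=\int(\Delta\Psi)^2$ gives $\Eo$ times the integral in
\eqref{eq:dual}.

For (iii), note that in $y<0$ an admissible $u$ contains only decaying Fourier
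modes, so its horizontal mean vanishes. Translating $u$ and $h$ upward by
$\tau$ therefore changes the integral in \eqref{eq:he} by
$\int_{-\tau<y<0}(1-2u)=\tau d$.
\end{proof}

\subsubsection{Flat and Ripened States}

A flat film of thickness $z$ has the energy $f_0(z)=\gamma+W(z)+\Eo z$. Let
$f(\theta)$ be the infimum of $F$ over all periods and all profiles of
coverage $\theta$. For bounded $W\ge0$,
\begin{equation}
f(\theta)\le f_R(\theta)\equiv\min_{0\le z\le\theta}f_0(z).
\label{eq:fR}
\end{equation}
To see this we use a slender island, as in Ref.~\onlinecite{goldman}. On a
layer of thickness $z<\theta$, place a triangle of base $b=d^{1/3}$ and area
$(\theta-z)d$, centered at $x=0$. Inside it, interpolate linearly over
$z<y<z+b$ between $U_0$ and the stress-free displacement
$(\alpha x,\alpha y+\nu\alpha z)$. The island costs an elastic energy $O(b^2)$
and a surface energy $O(d/b)$. Hence $F\le f_0(z)+O(d^{-1/3})$.

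Thus $f_R$ is the lowest energy reached by a flat film or by ripening on a
wetting layer. For $W=we^{-h/z_0}$, the minimum in \eqref{eq:fR} is attained
at $z=\min(\theta,z_*)$, where
\begin{equation}
z_*=z_0\max\{0,\ln(w/\Eo z_0)\}.
\end{equation}

\section{Results and Discussion}

\subsection{The Energy Inequality}

\begin{theorem}\label{th:ineq}
For $t\in\{0,1\}$, every $\lambda>0$ and every profile $h$,
\begin{equation}
(4-t)\av{c-1}+\av{(1-t+tc)\,e^{-h/\lambda}}\ \ge\ e^{-\he[h]/\lambda},
\label{eq:main}
\end{equation}
with equality only if $h$ is flat.
\end{theorem}

The proof is given in Appendices~\ref{app:stress} and~\ref{app:proof}. The
inequality says that, for weak wetting, a corrugated film has more surface and
wetting energy than the flat film with the same effective thickness.
Theorem~\ref{th:yes} below implies that the constant $4-t$ cannot be lowered.

\subsection{Phase Diagrams}

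\begin{theorem}[weak wetting]\label{th:no}
Let $W$ be positive, $C^1$, nonincreasing and log-convex on $[0,\infty)$, with
\begin{equation}
W(0)\le\frac{\gamma}{4-t}.
\end{equation}
Then, for every misfit and coverage, $f(\theta)=f_R(\theta)$, and every
profile that is not flat has $F[h]>f(\theta)$. No array of islands is a ground
state.
\end{theorem}

\begin{proof}
Let $h$ be nonflat and put $z=\he[h]\in[0,\theta]$. If $W'(z)=0$, then
$W\ge W(z)$ everywhere, and Lemma~\ref{lem:he} gives
$F\ge f_0(z)+\gamma\av{c-1}>f_0(z)$. Otherwise, the tangent to $\ln W$ at $z$
gives $W(y)\ge Ae^{-y/\lambda}$, with equality at $y=z$. Here
$A\le W(0)\le\gamma/(4-t)$. By Lemma~\ref{lem:he} and Theorem~\ref{th:ineq},
\[
F[h]\ge\gamma+\Eo z+A\Big[(4-t)\av{c-1}+\av{(1-t+tc)e^{-h/\lambda}}\Big]
>\gamma+\Eo z+W(z).
\]
In both cases $F[h]>f_0(z)\ge f_R(\theta)$, and \eqref{eq:fR} completes the
proof.
\end{proof}

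For an exponential potential this fixes the whole phase diagram in the
$\alpha$--$\theta$ plane. There are exactly three phases:
\begin{enumerate}
\item if $\theta\le z_*$, the flat film is the unique ground state
(Frank--van der Merwe);
\item if $\theta>z_*>0$, islands ripen on a wetting layer of thickness $z_*$;
\item if $\theta>z_*=0$, islands ripen on the bare substrate.
\end{enumerate}
The same diagram holds for strong wetting, provided the wetting layer is thin
enough.

\begin{corollary}[short range]
Let $W=we^{-h/z_0}$ with any $w>0$. The conclusion of Theorem~\ref{th:no}
holds if
\begin{equation}
\max(z_0,z_*)\le\lambda\equiv\frac{\gamma}{4e\,\Eo}.
\label{eq:short}
\end{equation}
\end{corollary}

\begin{proof}
It suffices to take $t=0$, since $t=1$ gives a larger $F$ and the same $f_R$.
If $z_*=0$, then $w\le\Eo z_0<\gamma/4$ and Theorem~\ref{th:no} applies.
Otherwise put $z=\min(\theta,z_*)$ and $p=-W'(z)$. Then $p\ge\Eo$ and
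$(p-\Eo)(\theta-z)=0$. The function
$V_\lambda(y)=\lambda(e^{-y/\lambda}-1)+y$ is nonnegative, and it is
nonincreasing in $\lambda$. Therefore
\[
\av{W(h)}-W(z)=p\av{V_{z_0}(h-z)}-p(\theta-z)
\ge\Eo\av{V_\lambda(h-z)}-\Eo(\theta-z)
=A\av{e^{-h/\lambda}}-\Eo\lambda,
\]
where $A=\Eo\lambda e^{z/\lambda}\le\gamma/4$. For nonflat $h$,
Theorem~\ref{th:ineq} now gives
$F[h]>f_0(z)+\Eo V_\lambda(\he-z)\ge f_R(\theta)$.
\end{proof}

\subsection{Beyond the Threshold}

\begin{theorem}[strong wetting]\label{th:yes}
Let film and substrate have equal moduli, let $W=we^{-h/z_0}$, and suppose
that
\begin{equation}
\frac{\gamma}{4-t}<\Eo z_0<w.
\label{eq:window}
\end{equation}
Then there are a coverage $\theta>0$ and a constant $m>0$ such that
$f(\theta)<f_0(z_*)\le f_R(\theta)$. Moreover, every profile of coverage
$\theta$ with $F[h]\le f(\theta)+\delta$ satisfies, for all $H\ge0$,
\begin{align}
\av{(h-H)_+}&\le\frac{\delta+W(H)}{m},\label{eq:tail}\\
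\av{\sqrt{1+h_H'^2}-1}&\ge
\frac{f_0(z_*)-f(\theta)-\delta-W(H)}{(4-t)w-\gamma},\label{eq:rough}
\end{align}
where $h_H=\min(h,H)$.
\end{theorem}

This is what we mean by a \emph{stable array}. Some nonflat profile of finite
period has a lower energy than every flat or ripened state. As the ground
state is approached, no material escapes to large heights, by \eqref{eq:tail},
and corrugations of bounded height keep a positive density, by
\eqref{eq:rough}. For each $w>\gamma/(4-t)$ and each $z_0$, condition
\eqref{eq:window} defines a nonempty window of misfits.

\begin{proof}
Write the displacement as $U_0+U_1$. For equal moduli,
\begin{equation}
E_{\rm el}[h]=\Eo d\av h+\inf_{U_1}\Big[Y\alpha\int_0^d h'\,U_{1x}(x,h(x))\,dx
+\int_{\Omega_h}Q(e(U_1))\Big].
\label{eq:onebody}
\end{equation}
Take $h=z_*+\eta\cos kx$ with $\eta$ small, and let $U_1$ be the response of
the half-plane $y<z_*$ to the tangential load $-Y\alpha h'$. The surface
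compliance is $2/Yk$, so the bracket equals $-d\,\Eo k\eta^2+O(\eta^3)$. This
is the classical result of Refs.~\onlinecite{atg}. Since $W(z_*)=\Eo z_0$,
\[
F[h]-f_0(z_*)\le\frac{\eta^2}{4}
\Big[(\gamma+t\Eo z_0)k^2-4\Eo k+\frac{\Eo}{z_0}\Big]+O(\eta^3).
\]
The bracket is negative for some $k$ exactly when $(4-t)\Eo z_0>\gamma$. Hence
$f(z_*)<f_0(z_*)$, and we can fix $m>0$ with $f(z_*)+mz_*<f_0(z_*)$.

Next, $f$ is lower semicontinuous. Raising a profile gives
$f(\theta+\tau)\le f(\theta)+\Eo\tau$, by \eqref{eq:onebody}. Replacing $h$ by
$(1-r)h$, with $0\le r\le1$, increases neither $E_{\rm el}$ nor $c$, and
raises $W$ by at most $rw$. This gives
$f((1-r)\theta)\le(1+rw/\gamma)f(\theta)$. Near $\theta=0$, Jensen's
inequality gives $f(\theta)\ge\gamma+W(\theta)\to f(0)$.

Consequently $f(\theta)+m\theta$ attains its minimum at some $\theta$. At that
point $f(\theta)<f_0(z_*)\le f(0)$, so $\theta>0$. Truncation gives
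$F[h_H]\le F[h]+W(H)$, while minimality gives
$f(\theta)+m\theta\le F[h_H]+m\av{h_H}$. Together these prove \eqref{eq:tail}.
Finally, Lemma~\ref{lem:he} and Theorem~\ref{th:ineq} with $\lambda=z_0$ show
that every profile obeys
\[
F\ge f_0(\he)-[(4-t)w-\gamma]\av{c-1}.
\]
Applying this to $h_H$ and using $f_0(\he)\ge f_0(z_*)$ gives
\eqref{eq:rough}.
\end{proof}

\subsection{The LJ System}\label{sec:lj}

For $t=0$, the condition $w\le\gamma/4$ reads
\begin{equation}
\epsilon_{SA}/\epsilon_{AA}\le9/8.
\label{eq:98}
\end{equation}
When \eqref{eq:98} holds, the absence of stable arrays found by TL is a
theorem for all shapes, misfits and coverages. It survives any change of
$z_0$, and also the replacement of the exponential by a van der Waals tail
such as $w(1+h/z_0)^{-3}$.

When \eqref{eq:98} fails and $\epsilon_{AA}=\epsilon_{SS}$, stable arrays
exist for every $z_0$. From \eqref{eq:lj}, $\Eo z_0/\gamma\approx12.4\alpha^2$
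for $z_0=0.39$~ML and $95.7\alpha^2$ for $z_0=3$~ML. Take the case that TL
study in detail, $\epsilon_{AA}=\epsilon_{SS}=1$ and $\epsilon_{SA}=1.3$. For
$z_0=3$~ML the window \eqref{eq:window} is approximately
$5.1\%<|\alpha|<7.9\%$. For $z_0=0.39$~ML it begins only at
$|\alpha|\approx14\%$, beyond the $10\%$ that they sampled. This is consistent
with the contrast between their two sets of phase diagrams.

For $z_0=0.39$~ML the Corollary adds a second region without arrays. The grid
of TL has $w/\gamma\le12/7$. For $|\alpha|\le4\%$ we then have
$\Eo z_0/\gamma<0.02$ and $\Eo z_*/\gamma<0.09<1/4e$. Arrays are therefore
excluded at these misfits for all wetting pairs of their grid with
$\epsilon_{AA}\le\epsilon_{SS}$.

For $t=1$, the simulations of Refs.~\onlinecite{aqua,schifani} use
$w/\gamma=0.05$ and $0.045$, with a substrate at least as stiff as the film.
These values are well below $1/3$. The single-island final states observed
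there with long-wave equations thus agree with the ground state of the
unexpanded $(1+1)$-dimensional energy.

The results have some limits. They concern the continuum energy \eqref{eq:F},
which has no atomic steps, surface stress, dislocations or overhangs, and they
concern ground states rather than metastable ones. The ripened island is
allowed to be slender, so a minimization confined to $60^\circ$ facets may
place the phase boundaries elsewhere. Softer substrates are not treated. For
$w>\gamma/(4-t)$ we do not decide the misfits that satisfy neither
\eqref{eq:short} nor \eqref{eq:window}, and these include part of the grid of
TL. Nor do we prove that the ground state of Theorem~\ref{th:yes} is exactly
periodic.

\section{Conclusion}

We have found the exact wetting strength needed to stabilize an array of
strained islands in $(1+1)$ dimensions, with no assumption on island shape and
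no approximation within linear elasticity. It is $\gamma/4$ for the surface
energy of TL, and $\gamma/3$ for a thickness-dependent surface tension. Below
it, the only equilibrium states are flat films and ripening islands, for every
misfit and every range of the interaction. Above it, for equal moduli, stable
arrays exist in a window of misfits whose position is set by the range.

\appendix

\section{Bounds on the Surface Stress}\label{app:stress}

Let $g$ be a profile, $P=g'$ and $c=\sqrt{1+P^2}$. Let $u$ be the minimizer in
\eqref{eq:he} for $g$, and put $s=1-u$. For equal moduli, $s$ is the trace of
the stress in the film, normalized to $1$ for a flat film.

\begin{lemma}\label{lem:s}
The limit $s(x)=\lim_{\tau\downarrow0}s(x,g(x)-\tau)$ exists for almost every
$x$, and
\begin{equation}
\av{s^2}\le1,\qquad\av{c^2(1+s)^2}\ge4.
\label{eq:rellich}
\end{equation}
\end{lemma}

The second bound comes from an identity of Rellich type~\cite{rellich}.
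Identities of this kind for conjugate harmonic functions are classical in
plane elasticity~\cite{horgan}.

\begin{proof}
The function $u(x,y-\tau)$ is the minimizer for $g+\tau$, and its restriction
to $\Omega_g$ is a competitor for $g$. By Lemma~\ref{lem:he}(iii),
\[
\int_0^\tau\av{s^2(x,g(x)-\tau')}\,d\tau'\le\he[g+\tau]-\he[g]=\tau .
\]
Hence $\av{s^2}\le1$ on a sequence of curves $y=g-\tau_n$ with $\tau_n\to0$.

Since $u$ has only decaying modes in $y<0$, $s$ is the real part of a periodic
analytic function $\Phi=s+iv$ that tends to $1$ as $y\to-\infty$. By Cauchy's
theorem, $\int(1+\Phi)^2\,(dx+i\,dy)=4d$ over one period of each of these
curves. The real part of this equation is
\begin{equation}
\av{c^2(1+s)^2}=4+\av{[v+(1+s)P]^2}.
\label{eq:identity}
\end{equation}
In particular, $\av{|\Phi|^2}$ is bounded along the sequence.

The map $\zeta=e^{-2\pi i(x+iy)/d}$ sends $\Omega_g$, with the point
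$y=-\infty$ added, onto a Jordan domain with rectifiable boundary. The images
of the curves exhaust this domain, so $\Phi$ belongs to the Smirnov class
$E^2$ and $(1+\Phi)^2$ to $E^1$. Functions in these classes have nontangential
limits almost everywhere, and a function in $E^1$ is the Cauchy integral of
its boundary values (Ref.~\onlinecite{duren}, Theorems 10.3 and 10.4).
Cauchy's formula at $\zeta=0$ gives \eqref{eq:identity} on the surface itself.
Fatou's lemma gives $\av{s^2}\le1$.
\end{proof}

\section{Proof of Theorem~\ref{th:ineq}}\label{app:proof}

Rescaling $x$ and $y$ together, we may take $\lambda=1$. Let $N[h]$ be the
left-hand side of \eqref{eq:main}, and put
\[
\mathcal G[h]=\he[h]+\ln N[h].
\]
Flat profiles have $\mathcal G=0$. Suppose that some nonflat profile $h$ has
$\mathcal G[h]\le0$. We keep its period $d$ fixed and derive a contradiction.

\subsection{Reduction to Bounded Slopes}

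Lowering a profile by $\tau=\min h$ reduces $\he$ by $\tau$ and multiplies $N$
by at most $e^\tau$. It does not increase $\mathcal G$, so we may assume
$\min h=0$.

Let $a(y)=4-t+te^{-y}$, and define an angle $\vartheta(y)\in(0,\pi/2)$ by
\[
\cos\vartheta=1-\tfrac14e^{-y}\quad(t=0),\qquad
\cos\vartheta=\frac{3}{3+e^{-y}}\quad(t=1).
\]
In both cases $\cos\vartheta\ge3/4$ for $y\ge0$. The integrand of $N$ is
$a(h)c+(1-t)e^{-h}-(4-t)$. Since $c\ge\cos\vartheta+|h'|\sin\vartheta$, it is
at least
\begin{equation}
a(h)\sin\vartheta(h)\,|h'|=|(K\circ h)'|,\qquad
K(y)=\int_0^y a\sin\vartheta ,
\label{eq:calib}
\end{equation}
with equality when $|h'|=\tan\vartheta(h)$.

We use a height-dependent version of the Lipschitz envelope of
Ref.~\onlinecite{bonnetier}. Put $M(y)=\int_0^y\cot\vartheta$ and define $g$
by
\[
M(g(x))=\min_{x'}\big[M(h(x'))+|x-x'|\big].
\]
Then $0\le g\le h$, $\min g=0$ and $|g'|\le\tan\vartheta(g)$. On each
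component $(x_1,x_2)$ of $\{g<h\}$,
\[
M(g(x))=\min\{M(h(x_1))+x-x_1,\ M(h(x_2))+x_2-x\}.
\]
So $g$ rises to a single maximum and then falls, and equality holds in
\eqref{eq:calib}. As $h\ge g$ with the same end values, $K\circ h$ has at
least the total variation of $K\circ g$ on this interval. Elsewhere $g=h$, and
$g'=h'$ almost everywhere. Hence $N[g]\le N[h]$. Also $\he[g]\le\he[h]$, and
$g$ is not flat if $h$ is not.

The infimum of $\mathcal G$ over all profiles of period $d$ therefore equals
its infimum over the compact set $\{\min g=0,\ c\le4/3\}$. It is attained,
because $\he$ is lower semicontinuous and so is $N$, whose integrand is convex
in the slope. The minimizer can be chosen nonflat. This is automatic if the
minimum is negative, and otherwise we take the envelope of our assumed
profile. From now on, $g$ is such a minimizer.

\subsection{The Condition Satisfied by a Minimizer}

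Since $\mathcal G[g]\le0$ and $\he\ge0$, the number $\rho=1/N[g]$ is at least
$1$. Set
\[
X=\rho e^{-g}\in(0,\rho],\qquad\Gamma=(4-t)\rho+tX\ge3\rho+X .
\]
The relation $\rho N=1$ reads
\begin{equation}
\av{(1-t+tc)X}=1-(4-t)\rho\av{c-1}.
\label{eq:norm}
\end{equation}

Let $\xi\ge0$ be Lipschitz, with compact support in $\{g>0\}$. Restricting $u$
to $\Omega_{g-\eta\xi}$ removes the integral of $s^2$ over the strip
$g-\eta\xi<y<g$. By Fatou's lemma,
\[
\liminf_{\eta\downarrow0}\frac{\he[g]-\he[g-\eta\xi]}{\eta}\ge\av{\xi s^2}.
\]
Minimality of $\mathcal G$ then gives
\[
\av{\xi s^2}\le\av{(1-t+tc)X\xi-\Gamma\,\frac Pc\,\xi'}.
\]
On each component of $\{g>0\}$, it follows that
$\Gamma P/c+\int^x(1-t+tc)X$ is nondecreasing, with derivative at least $s^2$
almost everywhere. In particular, $P$ becomes nondecreasing when a suitable
linear function of $x$ is added to it. Let $P'$ denote its pointwise
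derivative. Using $d\Gamma/dx=-tXP$, we obtain
\begin{equation}
s^2\le\Big(1-t+\frac tc\Big)X+\frac{\Gamma P'}{c^3}
\qquad\text{almost everywhere on }\{g>0\}.
\label{eq:EL}
\end{equation}

\subsection{An Integral Inequality}

Let $\varphi(y)$ be a nondecreasing Lipschitz function with
$\varphi(0)=-\psi_0$, where $0\le\psi_0<3/4$. It will be chosen below. Put
\[
q=c\,\varphi(g)>-1,\qquad J=c^2(2+q),\qquad J_0=2-\psi_0 .
\]
For $1\le c\le4/3$ we have $J-J_0\ge2(c^2-1)-\psi_0(c^3-1)\ge0$. On $\{g=0\}$
we have $P=0$, and so $J=J_0$, almost everywhere. Inserting
$2s\le(1+q)s^2+1/(1+q)$ into the second bound in \eqref{eq:rellich} gives
\begin{equation}
2\le\av{Js^2}+\av{2P^2-\frac{c^2q}{1+q}}.
\label{eq:lower}
\end{equation}

To bound $\av{Js^2}$, introduce
\[
\Xi(g,P)=\Gamma\Big[2\arsinh P+\varphi P-J_0\frac Pc\Big],\qquad
\partial_P\Xi=\frac{\Gamma(J-J_0)}{c^3}\ge0 .
\]
The function $\Xi$ has the sign of $P$. On a component $(x_1,x_2)$ of
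$\{g>0\}$ we have $P(x_1^+)\ge0\ge P(x_2^-)$. Moreover $\Xi(g(x),P(x))$, like
$P$, is nondecreasing up to a linear function of $x$. The integral of its
pointwise derivative is thus at most $\Xi(x_2^-)-\Xi(x_1^+)\le0$. Summing over
the components,
\[
\av{(J-J_0)\frac{\Gamma P'}{c^3}}\le-\av{P\,\partial_g\Xi},\qquad
\partial_g\Xi=\Gamma\varphi'P-tX\Big[2\arsinh P+\varphi P-J_0\frac Pc\Big].
\]
Here $\varphi'P$ is understood to vanish where $P=0$.

Now write $\av{Js^2}\le J_0+\av{(J-J_0)s^2}$, using $\av{s^2}\le1$, and apply
\eqref{eq:EL}. With $P\arsinh P\le P^2$ we find, for both values of $t$,
\[
\av{Js^2}\le J_0+\av{\psi_0(1-t+tc)X+c^2qX
+P^2\big(2X+t\beta\varphi X-\Gamma\varphi'\big)},
\]
where $\beta=1-c^2/(c+1)\in(0,\tfrac12]$. For $t=1$ we have used
$c^2+P^2=c^3+\beta P^2$. By \eqref{eq:norm} and $c-1=P^2/(c+1)$,
\[
J_0+\psi_0\av{(1-t+tc)X}=2-(4-t)\rho\psi_0\av{\frac{P^2}{c+1}}.
\]
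Substitution into \eqref{eq:lower} gives
\begin{equation}
\av{T-P^2D}\ge0,
\label{eq:key}
\end{equation}
where
\[
T=c^2q\Big(X-\frac1{1+q}\Big),\qquad
D=\Gamma\varphi'+\frac{(4-t)\rho\psi_0}{c+1}-2(1+X)-t\beta\varphi X .
\]

\subsection{Choice of the Function $\varphi$}

We take
\[
\varphi=\begin{cases}-\ln X,&X\le1,\\ -\kappa(X-1)/\rho,&X\ge1,\end{cases}
\qquad
\kappa=\begin{cases}1,&\rho\le28/11,\\ 3/4,&\rho>28/11.\end{cases}
\]
Then $\psi_0=\kappa(\rho-1)/\rho<3/4$, as required. We show that $T\le P^2D$
when $X\ne1$, with strict inequality if $P\ne0$.

\emph{Case $X<1$.} Here $\varphi>0$, $\varphi'=1$, $\Gamma\ge3+X$ and
$1-X>\varphi X$. Hence
\[
D\ge1-X-\beta\varphi X>(1-\beta)\varphi X .
\]
Also $X(1+c\varphi)-1\le(c-1)\varphi X$, so
\[
T\le\frac{c^3(c-1)\varphi^2X}{1+c\varphi}\le c^2(c-1)\varphi X
=(1-\beta)\varphi X\,P^2 .
\]

\emph{Case $X>1$.} Put $\psi=-\varphi>0$. Since $\varphi'=\kappa X/\rho$ and
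$(4-t)/(c+1)\ge9/7$,
\[
D\ge\kappa\Big[3X+\frac{X^2}{\rho}+\frac97(\rho-1)\Big]-2(1+X),\qquad
T=\frac{c^3\psi\,(X-1)\,(c\kappa X/\rho-1)}{1-c\psi}.
\]
If $\rho\le28/11$, then $\kappa=1$. Using $X^2/\rho\ge2X-\rho$ and
$\rho\ge X$,
\[
D\ge3(X-1)+\tfrac27(\rho-1)\ge\tfrac{69}{21}(X-1).
\]
On the other hand, $\psi\le17/28$ and $cX/\rho-1\le c-1$. Hence
\[
T\le\frac{c^3}{c+1}\,\frac{\psi}{1-c\psi}\,(X-1)P^2
\le\frac{64}{63}\cdot\frac{51}{16}\,(X-1)P^2=\tfrac{68}{21}(X-1)P^2 .
\]
If $\rho>28/11$, then $c\kappa X/\rho\le1$, so $T\le0$. In this range
\[
D\ge\frac14+\frac{3}{4\rho}+\frac{27}{28}(\rho-1)-2 .
\]
The right-hand side increases with $\rho$, and at $\rho=28/11$ it equals
$\tfrac14+\tfrac{33}{112}+\tfrac{459}{308}-2=\tfrac{43}{1232}>0$.

On the level set $\{X=1\}$ we have $T=0$ and, almost everywhere, $P=0$. Since
$g$ is not flat, $P\ne0$ on a set of positive measure. Therefore
$\av{T-P^2D}<0$, which contradicts \eqref{eq:key}. This proves
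Theorem~\ref{th:ineq}.\hfill$\square$

\end{document}
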